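\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage[T1]{fontenc}

\newcommand\buchi{B\"{u}chi}
\newcommand\pri{\mathsf{pri}}
\newcommand\nht{\mathsf{nht}}
\newcommand\lir{\mathsf{lir}}
\newcommand\upd{\mathsf{upd}}
\newcommand\st{\mathsf{st}}
\newcommand\T{\mathcal T}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\K{\mathcal K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\qed{\hfill $\Box$}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\nopagebreak\qed\medskip}
\newenvironment{proofidea}{\noindent\textit{Proof idea. }}{\nopagebreak\medskip}

\begin{document}

\title{The Exact Cost of Determinising Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
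\maketitle

\begin{abstract}
We determine the exact number of states needed to determinise parity word automata with $n$ states and priorities $1,\ldots,c$, for all $n\geq 1$ and $c\geq 2$, with acceptance on transitions.
For parity and Streett targets, it is the number of nested history trees with later introduction records.
This removes the factor $1.5$ from a theorem of Schewe and Varghese.
For Muller targets, it is the number of nested history trees, just as for Rabin targets.
In the \buchi\ case, this raises the lower bound from roughly $(0.76n)^n$ to roughly $(1.65n)^n$.
Both lower bounds hold even if the target only has to be a history-deterministic alternating automaton, and both are attained by one automaton over $c+3$ letters.
\end{abstract}

\section{Introduction}

Reactive synthesis, like many other procedures built on automata over infinite words, starts with a nondeterministic automaton and needs a deterministic one.
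The cost of this step has been narrowed down over several decades.
Safra \cite{Safra} translated \buchi\ automata with $n$ states into deterministic Rabin automata with $2^{O(n\log n)}$ states, and Piterman \cite{Piterman} showed how to obtain a parity condition instead.
Schewe's history trees \cite{Schewe} reduced the bound for Rabin targets to roughly $(1.65n)^n$, and Colcombet and Zdanowski \cite{CZ} proved that this number of states is necessary.

Schewe and Varghese \cite{SV} extended these results to parity automata with $n$ states and priorities $1,\ldots,c$.
The states of their Rabin automaton are \emph{nested history trees}, and they prove it minimal among deterministic Rabin automata.
The states of their parity automaton are such trees together with a \emph{later introduction record}, and they prove that it is less than $1.5$ times as large as a minimal deterministic Streett automaton.
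We write $\nht(n,c)$ and $\lir(n,c)$ for the sizes of these two state spaces.

Three questions remain.
The first is the exact cost for parity and Streett targets.
The second is whether a richer acceptance condition helps.
The lower bounds of \cite{CZ,SV} rest on positional strategies in Rabin games and do not apply to Muller automata, for which the best lower bound we are aware of is Yan's $\Omega((0.76n)^n)$ \cite{Yan}.
The third is whether it helps to relax determinism.
For solving games, a \emph{history-deterministic} automaton is sufficient \cite{HP,BL}.
Such automata can be exponentially smaller than deterministic ones \cite{KS}, and alternation can save another exponential \cite{BKLS}.

In this paper, we answer all three questions.
For all $n\geq1$ and $c\geq2$, we give a parity automaton with $n$ states, priorities $1,\ldots,c$, and $c+3$ letters, such that (Theorem~\ref{theo:main})
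\begin{itemize}
\item every equivalent history-deterministic alternating \emph{Muller} automaton has at least $\nht(n,c)$ states, and
\item every equivalent history-deterministic alternating \emph{Streett} automaton has at least $\lir(n,c)$ states.
\end{itemize}
Deterministic Rabin and parity automata, respectively, meet these bounds.
In the worst case, therefore, passing from Rabin to Muller acceptance, from parity to Streett acceptance, or from determinism to history-determinism saves no state at all.
For \buchi\ automata, five letters suffice.
We also determine the order of growth of both numbers for every fixed $c$ (Theorem~\ref{theo:estimate}).

\paragraph*{Transition-based acceptance.}
As in \cite{CZ,SV}, acceptance is defined on transitions, and we measure automata by their number of states.
Our lower bounds also apply to targets with state-based acceptance, which are a special case.
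We claim exactness only for the transition-based model.

\paragraph*{Related work.}
The upper bounds $\nht(n,c)$ and $\lir(n,c)$ are due to Schewe and Varghese \cite{SV}.
We include a short proof, with a binary encoding of their trees and a simpler update, because the lower bound follows the same recursion.
Our update merges subtrees more eagerly than theirs; freedom of this kind has been studied for \buchi\ automata by L\"oding and Pirogov \cite{LP}.

Lower bounds on memory in games carry over to nondeterministic history-deterministic Rabin automata (cf.\ \cite{CCL}), so the Rabin bounds of \cite{CZ,SV} extend to this class.
For translating \buchi\ automata to nondeterministic history-deterministic parity automata, this leaves a gap between roughly $(1.65n)^n$ and $\Theta(n!\,(n-1)!)$, which we close.

We use Yan's method of starting with a rich alphabet and then substituting words for letters \cite{Yan}.
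Finding disjoint sub-automata by recursively restricting the alphabet is an established approach for Muller languages \cite{Loding,CCFL}, which goes back to Zielonka trees \cite{Zielonka,DJW}.
Separating states by the words they can read safely is central to the minimisation of history-deterministic co-\buchi\ automata \cite{AK}.
The layered automata of Casares, L\"oding, and Walukiewicz \cite{CLW} combine these two ideas, and our recursion has the same layered shape.
They conjecture that minimal layered automata are minimal among all history-deterministic alternating parity automata.
We do not use this conjecture, and we do not prove it in general.
Our main new tools are Lemmata~\ref{lem:split} and~\ref{lem:separate}, which restrict the strategies of both players simultaneously and need no positional determinacy.

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$, and $a^{-1}L$ for $\{w \mid aw\in L\}$.
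A \emph{nondeterministic parity automaton} $\mathcal P=(Q,\Sigma,I,T,\pri)$ has a finite set $Q$ of states, a finite alphabet $\Sigma$, a non-empty set $I\subseteq Q$ of initial states, transitions $T\subseteq Q\times\Sigma\times Q$, and priorities $\pri:T\to[c]$.
A run is accepting if the highest priority it sees infinitely often is even, and $L(\mathcal P)$ is the set of infinite words with an accepting run.
We assume $c\geq2$ throughout; $c=2$ gives \buchi\ automata.

All our acceptance conditions refer to the set of transitions that a path takes infinitely often.
A \emph{Muller} condition declares an arbitrary family of such sets accepting.
A \emph{Rabin} condition consists of pairs $(A_i,R_i)$, and a set is accepting if, for some $i$, it meets $A_i$ and avoids $R_i$.
A \emph{Streett} condition consists of pairs $(G_i,B_i)$, and a set is accepting if, for all $i$, it meets $G_i$ or avoids $B_i$.
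Parity conditions are both Rabin and Streett conditions.

An \emph{alternating automaton} $\A$ has finitely many states, one of them initial.
For each state $s$ and letter $a$, each of two players, Eve and Adam, has a finite non-empty set of \emph{moves}.
A move $\alpha$ of Eve and a move $\beta$ of Adam form a \emph{transition} $(s,a,\alpha,\beta)$, which has a target state.
There is a Muller condition on the transitions.
Eve \emph{wins} the accepting infinite paths, and Adam wins the others.

A \emph{strategy} of a player starts in a given state.
It assigns a move of this player to every finite path from that state and every next letter.
A strategy of Eve is a \emph{resolver} for a language $L$ if she wins every path that is consistent with it and reads a word in $L$.
A strategy of Adam is a resolver for $L$ if he wins every path that is consistent with it and reads a word outside of $L$.
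We call $\A$ a \emph{history-deterministic (HD) automaton for $L$} if both players have a resolver for $L$ that starts in the initial state.

This covers the history-deterministic alternating automata of \cite{BL}, whose transitions are given by positive Boolean formulas: a move of Eve is a choice at every disjunction of the formula, and a move of Adam is a choice at every conjunction.
Nondeterministic HD automata are the case where Adam always has just one move, and deterministic automata are the case where both players do.
Blocking and immediate acceptance are modelled by a rejecting and an accepting sink.
Following \cite{SV}, we do not count these two sinks in our upper bounds or in Theorem~\ref{theo:main} and its corollaries.
Elsewhere, they are ordinary states.

\paragraph*{Notation.}
We write $\sigma(a)$ for the first move of a strategy $\sigma$ on the letter $a$.
If $\sigma$ and $\tau$ are strategies of Eve and Adam that start in the same state $s$, then they \emph{generate} the transition $t=(s,a,\sigma(a),\tau(a))$ on $a$.
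Their continuations after $t$ are denoted $\sigma_t$ and $\tau_t$.
If $\sigma$ and $\tau$ are resolvers for $L$, then $\sigma_t$ and $\tau_t$ are resolvers for $a^{-1}L$.

\begin{lemma}\label{lem:subst}
Let $\A$ be an HD automaton for $L\subseteq\Sigma^\omega$, and let $\varphi:\Gamma\to\Sigma^+$.
Then there is an HD automaton for $\varphi^{-1}(L)\subseteq\Gamma^\omega$ with the same states.
It is a Streett automaton if $\A$ is.
\end{lemma}

\begin{proof}
A move at $s$ on $g\in\Gamma$ is a strategy for the finitely many rounds in which $\A$ reads $\varphi(g)$ from $s$.
Two such moves determine a finite path of $\A$, whose end is the target of the new transition.
A set of new transitions is accepting if the set of all old transitions on their paths is.
For a Streett pair $(G,B)$, this amounts to taking the new transitions whose paths meet $G$ and $B$, respectively.
The resolvers of $\A$ induce resolvers of the new automaton.
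\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\Gamma\subseteq\Sigma$.
Let $R_E$ and $R_A$ be non-empty sets of resolvers for $L$ of Eve and Adam in $\A$, both with the same set $X$ of starting states.
Suppose that $\sigma_t\in R_E$ and $\tau_t\in R_A$ whenever $\sigma\in R_E$ and $\tau\in R_A$ generate $t$ on a letter in $\Gamma$.
Then there is an HD automaton for $L\cap\Gamma^\omega$ with state set $X$.
It is a Streett automaton if $\A$ is.
\end{lemma}

\begin{proof}
Keep the states in $X$, the letters in $\Gamma$, and, at each state, the first moves of the resolvers in $R_E$ and $R_A$ that start there.
Every remaining transition is generated by two of these resolvers, so its target is in $X$.
When $\sigma\in R_E$ is followed along a path of remaining transitions, its continuations stay in $R_E$.
It therefore only prescribes remaining moves, and is a resolver in the restricted automaton.
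The same holds for $R_A$, and any state in $X$ can serve as the initial state.
\end{proof}

\section{Determinisation}

We first encode nested history trees as binary trees.
We then describe the translations to Rabin and to parity automata, and finally estimate their size.
For an integer $k$, let $k^+=k$ if $k$ is odd, and $k^+=k+1$ if $k$ is even.

\begin{definition}
A \emph{$k$-tree} on a finite non-empty set $Z$ has a root with \emph{type} $k$ and \emph{label} $Z$.
If $k=1$, the root is a leaf.
If $k\geq2$, the root is an \emph{inner node} and has a non-empty \emph{core} $Y\subseteq Z$.
Its $0$-subtree is then a $(k-1)$-tree on $Y$.
If $Y\neq Z$, it also has a $1$-subtree, which is a $k^+$-tree on $Z\smallsetminus Y$.
\end{definition}

These trees are finite, as a $0$-child has a smaller type than its parent and a $1$-child has a smaller label.
We identify nodes with their addresses in $\{0,1\}^*$.
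For given $k$, the address determines the type, and we call a node \emph{even} or \emph{odd} according to its type.
The even nodes other than the root are exactly the nodes $v0$ for odd inner nodes $v$.
The \emph{fresh} $k$-tree on $Z$ is the one in which every core is $Z$.

A \emph{record} for a tree is a linear order of its odd inner nodes, in which ancestors precede descendants.
We define $\nht(n,c)$ as the number of $c$-trees on non-empty subsets of $[n]$, and $\lir(n,c)$ as the number of pairs of such a tree and a record for it.

These are the objects of \cite{SV}.
An even node is a node of a nested history tree other than a Rabin root, and its type is the level of that node.
Its core is the set of states it hosts, its $1$-subtree lists its natural children, and its $0$-subtree lists the children of its stepchild.
An odd inner node is a list of siblings, with the oldest in the $0$-subtree and the others in the $1$-subtree.
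Records then correspond to later introduction records.
Our proofs do not depend on this correspondence.

\subsection{Determinising to Rabin automata}

Fix $\mathcal P=(Q,\Sigma,I,T,\pri)$ with $n$ states and priorities in $[c]$.
An \emph{edge} is a transition of $\mathcal P$ on the letter that is currently read.

\paragraph*{Transition mechanism.}
We define a $k$-tree $\upd(\T,E,Z')$ on $Z'$ by recursion.
Here, $\T$ is a $k$-tree on $Z$, the set $Z'$ is non-empty, and $E$ is a set of edges from $Z$ to $Z'$ with priorities at most $k$.
For even $k$, we require that every state in $Z'$ has an incoming edge in $E$.

For $k=1$, the result is a leaf.
For $k\geq2$, let $Y$ be the core of the root, and let $\T_0,\T_1$ be its subtrees.
An edge in $E$ is \emph{low} if it starts in $Y$ and has priority less than $k$.
Let
\[
Y'=\begin{cases}
\{q\in Z' \mid \text{some edge in $E$ that enters $q$ is low}\} & \text{if $k$ is odd,}\\
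\{q\in Z' \mid \text{all edges in $E$ that enter $q$ are low}\} & \text{if $k$ is even.}
\end{cases}
\]
\begin{enumerate}
\item If $Y'=\emptyset$, the root \emph{fails}, and the result is the fresh $k$-tree on $Z'$.
\item Otherwise, the root is \emph{safe}, and its new core is $Y'$.
The new $0$-subtree is $\upd(\T_0,E_0,Y')$, where $E_0$ consists of the low edges into $Y'$.
If $Y'\neq Z'$, the new $1$-subtree is $\upd(\T_1,E_1,Z'\smallsetminus Y')$, where $E_1$ consists of the edges in $E$ from $Z\smallsetminus Y$ to $Z'\smallsetminus Y'$.
If $\T_1$ does not exist, we use the fresh $k^+$-tree on $Z'\smallsetminus Y'$ instead.
\end{enumerate}
The recursive calls meet the requirements above.
A node is \emph{visited} if the recursion is called for it.
Nodes that are not visited neither fail nor are safe.
A safe node keeps its address in the new tree, and all its ancestors are safe.

\paragraph*{Construction.}
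The states of the deterministic Rabin automaton $\mathcal R$ are the $c$-trees on non-empty subsets of $Q$, and the fresh tree on $I$ is initial.
When reading a letter in a state $\T$, let $E$ be the set of all edges that leave the root label, and let $Z'$ be the set of their targets.
$\mathcal R$ blocks if $Z'=\emptyset$, and moves to $\upd(\T,E,Z')$ otherwise.
For each even address $v$, there is a Rabin pair $(A_v,R_v)$.
A transition is in $A_v$ if $v$ fails, and in $R_v$ if $v$ is not visited.

\begin{lemma}
$L(\mathcal P)\subseteq L(\mathcal R)$.
\end{lemma}

\begin{proof}
Fix an accepting run of $\mathcal P$.
Then $\mathcal R$ does not block.
An address $v$ \emph{captures} the run if, in almost all steps, $v$ is visited and the edge taken by the run is in the set passed to $v$.
The root captures the run.
Let $v$ be a longest address that does so, and let $k$ be its type.
Eventually, the run only sees priorities up to $k$, so $k\geq2$.
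We only consider sufficiently late steps.

Assume that $k$ is odd.
Then the run no longer sees $k$.
If it is ever in the core of $v$, then its next edge is low, it is again in the core, and the edge is passed to $v0$.
So $v0$ would capture the run.
Hence the run is never in the core.
Then $v$ never fails, as the core is the whole label after a failure.
But then $v1$ captures the run, a contradiction.

So $k$ is even.
Assume that $v$ is eventually always safe.
If the run is then ever outside of the core, its next edge is not low, so it stays outside, and $v1$ captures it.
If it is always in the core, then its edges are low by the definition of $Y'$, and $v0$ captures it.
Both are impossible.
Thus $v$ fails infinitely often, and $\mathcal R$ accepts.
\end{proof}

\begin{lemma}
$L(\mathcal R)\subseteq L(\mathcal P)$.
\end{lemma}

\begin{proof}
Let $v$ be an address of even type $k$ that is always visited from time $i_0$ on.
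Let $i_0<i_1<\ldots$ be the times, from $i_0$ on, that directly follow a failure of $v$.
Write $Z_i$ and $Y_i$ for the label and core of $v$ at time $i$, so that $Y_{i_j}=Z_{i_j}$.

By induction on $i$ with $i_j\leq i<i_{j+1}$, every state in $Z_i$ is reached from $Z_{i_j}$ by a path with priorities at most $k$, and every state in $Z_i\smallsetminus Y_i$ is reached by such a path that sees $k$.
At the next failure, every state in $Z_{i_{j+1}}$ has an incoming edge that is not low.
It is therefore reached from $Z_{i_j}$ by a path with highest priority $k$.
All states in $Z_{i_0}$ are reachable from $I$, so K\"onig's lemma provides an accepting run.
\end{proof}

\subsection{Determinising to parity automata}

The deterministic parity automaton $\mathcal D$ runs $\mathcal R$ and also stores a record $v_1,\ldots,v_m$ for the current tree.
The new record lists the safe nodes among $v_1,\ldots,v_m$ in their old order, followed by the other odd inner nodes of the new tree in lexicographic order.
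The \emph{co-priority} of a transition is $0$ if the root is even and fails.
Otherwise, it is the least element of
\[
\{2i-1 \mid v_i \text{ is not safe}\}\ \cup\ \{2i \mid v_i0\text{ fails}\}\ \cup\ \{2m+1\}.
\]
A run is accepting if the least co-priority that occurs infinitely often is even.
Subtracting co-priorities from a large even number turns this into a parity condition.

\begin{lemma}
$L(\mathcal D)=L(\mathcal R)$.
\end{lemma}

\begin{proof}
If the root is even and fails infinitely often, then both automata accept.
Assume that this is not the case.

Suppose that an even node $v0$ is eventually always visited and fails infinitely often.
Then $v$ is eventually always safe.
Its position in the record can then no longer increase, so it settles at some $i$.
From then on, $v_1,\ldots,v_i$ are always safe.
Thus no odd co-priority below $2i$ occurs, while co-priorities up to $2i$ occur infinitely often, and $\mathcal D$ accepts.

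Conversely, let $2i>0$ be the least co-priority that occurs infinitely often.
Eventually, $v_1,\ldots,v_i$ always exist and are safe, so $v_i$ is a fixed address $v$.
Then $v0$ is always visited and fails infinitely often, and $\mathcal R$ accepts.
\end{proof}

\begin{corollary}[\cite{SV}]\label{cor:upper}
$L(\mathcal P)$ is recognised by a deterministic Rabin automaton with $\nht(n,c)$ states and by a deterministic parity automaton with $\lir(n,c)$ states.
\end{corollary}

If $\mathcal P$ may also accept immediately, as in \cite{SV}, then $\mathcal R$ and $\mathcal D$ move to the accepting sink as soon as $\mathcal P$ can.

\subsection{Estimation of the state spaces}

The following estimates extend those given for $c\leq 3$ in \cite{Schewe,SV}.
They are not needed for the lower bound.
Let $\eta_1=1/4$ and $\eta_{i+1}=\eta_i/(1+\eta_i)^2$, and let $\gamma_i=1/(e\ln(1+\eta_i))$.
For example, $\gamma_1\approx1.65$ and $\gamma_2\approx2.48$.

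\begin{theorem}\label{theo:estimate}
For fixed $c$ and $h=\lfloor c/2\rfloor$, we have $\nht(n,c)=\Theta\big((\gamma_h n)^n/n\big)$ and
\[
\lir(n,c)=\begin{cases}
\Theta\big((n-1)!\,(hn)!/h!^{\,n}\big) & \text{if $c$ is even,}\\
\Theta\big(n!\,(hn)!/h!^{\,n}\big) & \text{if $c$ is odd.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $F_k(x)$ be the exponential generating function of $k$-trees, so that $\nht(n,c)=n!\,[x^n]\,e^xF_c$.
We have $F_1=e^x-1$ and $F_k=F_{k-1}(1+F_{k^+})$.
With the Catalan series $C(y)=(1-\sqrt{1-4y})/(2y)$, this gives
\[
F_{2i+1}=C(F_{2i-1})-1 \qquad\text{and}\qquad F_{2i}=F_{2i-1}\,C(F_{2i-1}).
\]
As $C(\eta_{i+1})-1=\eta_i$, the point $\rho=\ln(1+\eta_h)$ satisfies $F_{2i-1}(\rho)=\eta_{h+1-i}$ for $i\leq h$.
These values are below $1/4$ for $i<h$, so $F_{2h-1}$ converges beyond $\rho$.
Its non-constant coefficients are positive, so $\rho$ is the only root of $F_{2h-1}(x)=1/4$ with $|x|\leq\rho$, and it is simple.
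Hence $e^xF_c$ has a unique dominant singularity, at $\rho$ and of square-root type.
Its coefficients are therefore $\Theta(n^{-3/2}\rho^{-n})$ \cite[Ch.~VI]{FS}, and Stirling's formula gives the first claim.

For the second claim, let $H_k(x,z)$ give the weight $x^sz^l/(s!\,l!)$ to each pair of a $k$-tree on $[s]$ and a record of length $l$.
The number of such pairs for $k=c$ is $s!\,b_s$, where $b_s=\int_0^\infty e^{-z}[x^s]H_c\,dz$.
The records of two subtrees can be interleaved freely, and an odd root comes first.
Thus $H_1=e^x-1$, $H_{2i}=H_{2i-1}(1+H_{2i+1})$, and $\partial_zH_{2i+1}=H_{2i}(1+H_{2i+1})$ with $H_{2i+1}(x,0)=0$.
For $W_i=\int_0^zH_{2i-1}$, we obtain
\[
H_{2i+1}=\frac{W_i}{1-W_i}\qquad\text{and}\qquad H_{2i}=\partial_z\ln\frac1{1-W_i}.
\]
Let $w_r(z)=[x^r]W_h$.
Induction on $h$ shows that $w_1=z^h/h!$, that $w_r$ has degree at most $(h-1)r+1$, and that $W_h(x,1)$ has a positive radius of convergence.
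So there is a constant $M$ with $w_r/w_1^r\leq M^rz^{1-r}$ for $z\geq1$.
Consequently, there is a constant $z_0\geq 1$ such that $\theta=\sum_{r\geq1}r\,w_r/w_1^r\leq1+z_0/z$ for $z\geq z_0$.

Put $u_s=[x^s]\frac1{1-W_h}$ and $\hat u_s=s\,[x^s]\ln\frac1{1-W_h}$.
For $s\geq1$, we have $u_s=\sum_{r=1}^sw_ru_{s-r}$ and $\hat u_s=\sum_{r=1}^sr\,w_ru_{s-r}$.
By induction, both are at least $w_1^s$ for $z\geq0$, and at most $(\theta w_1)^s\leq(z+z_0)^{hs}/h!^s$ for $z\geq z_0$.
They are non-decreasing in $z$, so they lie between $z^{hs}/h!^s$ and $(z+2z_0)^{hs}/h!^s$ for all $z\geq0$.
Integrating (by parts if $c$ is even) gives $b_s=\Theta(\beta_s)$, where $\beta_s=(hs)!/h!^s$ for odd $c$, and $\beta_s=(hs)!/(s\,h!^s)$ for even $c$.
As $\beta_s$ is non-decreasing, $\lir(n,c)=n!\sum_{s=1}^n b_s/(n-s)!=\Theta(n!\,\beta_n)$.
\end{proof}

\section{Lower Bound}

We now show that none of the states of $\mathcal R$ and $\mathcal D$ can be saved.
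We associate a language with every partially built tree, and show that an HD automaton for this language contains disjoint HD automata for the ways of adding one more node.
For Muller automata, we get one for each choice of the core of a fixed next node.
For Streett automata, we get one for each choice of the next node and its core.

\subsection{Witness automata}

We only need the part of the full automaton of \cite{SV} in which each state has at most one incoming transition per letter.
Let $\mathcal F_n^c$ have the states $Q=[n]$, all of them initial.
Its letters are the partial maps $g$ from $Q$ to $Q\times[c]$.
It has a transition $(p,g,q)$ with priority $i$ if, and only if, $g(q)=(p,i)$.
We call $q\mapsto p$ the \emph{source map} of $g$.

Our witness $\mathcal W_n^c$ is the restriction of $\mathcal F_n^c$ to the following $c+3$ letters.
\begin{itemize}
\item Four letters use only priority $1$.
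Their source maps are the cycle $(1\,2\ldots n)$, the transposition $(1\,2)$, the map that sends $2$ to $1$ and fixes all other states, and the identity on $Q\smallsetminus\{1\}$.
(For $n=1$, the first three are the identity.)
\item For each $i\in\{2,\ldots,c\}$, one letter maps $1$ to $(1,i)$ and every other state $q$ to $(q,1)$.
\end{itemize}

\begin{lemma}\label{lem:alphabet}
There is a substitution $\varphi$ of non-empty words for letters with $L(\mathcal F_n^c)=\varphi^{-1}(L(\mathcal W_n^c))$.
\end{lemma}

\begin{proof}
At most one path on a given non-empty word ends in a given state $q$.
The \emph{effect} of the word maps $q$ to the first state and the highest priority of this path, if it exists.
The four source maps above are standard generators of the monoid of all partial maps on $[n]$ \cite[Ch.~3]{GM}.
So every letter of $\mathcal F_n^c$ that only uses priority $1$ is an effect.
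Appending conjugates of the other letters by permutations, we can then raise the priority at each state as we like.
Thus every letter $g$ is the effect of some word $\varphi(g)$.
Replacing each $g$ by $\varphi(g)$ preserves the existence of an accepting run in both directions.
\end{proof}

\subsection{Block languages}

A \emph{block} is a pair $(Z,k)$ of a finite non-empty set and a type $k\geq2$.
It stands for an inner node whose core has not been chosen yet.
The \emph{letters} of the block are
\begin{itemize}
\item the total maps from $Z$ to $Z\times[k]$ if $k$ is even, and
\item the partial maps from $Z$ to $Z\times[k-1]$ if $k$ is odd.
\end{itemize}
A \emph{thread} in a word $g_0g_1\ldots$ is an infinite sequence $q_lq_{l+1}\ldots$, which may start at any time $l$, such that $g_i(q_{i+1})=(q_i,r_i)$ for all $i\geq l$ and suitable priorities $r_i$.
It is accepting if $\limsup r_i$ is even.

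A \emph{list} is a sequence $\pi=((Z_1,k_1),\ldots,(Z_m,k_m))$ of blocks, at most one of which has an even type.
Its alphabet $\Gamma_\pi$ is the product of the alphabets of its blocks.
Its language $L_\pi\subseteq\Gamma_\pi^\omega$ consists of the words in which some component has an accepting thread.
Note that $a^{-1}L_\pi=L_\pi$ for all letters $a$.
The empty list has one letter and the empty language.

An index $j$ is \emph{ready} if all blocks other than the $j$-th are odd.
So either there is an even block and only its index is ready, or all indices are ready.
For a ready index $j$ and a non-empty $Y\subseteq Z_j$, we obtain the list $\pi[j,Y]$ by replacing $(Z_j,k_j)$ with
\[
(Y,\,k_j-1)\qquad\text{and}\qquad(Z_j\smallsetminus Y,\,k_j^+).
\]
We omit the first pair if $k_j=2$, and the second if $Y=Z_j$.

A \emph{forest} for $\pi$ consists of a $k_j$-tree on $Z_j$ for each $j$.
A record for it is a linear order of all its odd inner nodes, in which ancestors precede descendants.
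Let $\nht(\pi)$ count the forests, and let $\lir(\pi)$ count the forests with a record.
Both are $1$ for the empty list.
For other lists,
\begin{equation}\label{eq:count}
\nht(\pi)=\sum_{\emptyset\neq Y\subseteq Z_j}\nht(\pi[j,Y])\ \text{ for each ready $j$,}
\qquad
\lir(\pi)=\sum_{j\text{ ready}}\ \sum_{\emptyset\neq Y\subseteq Z_j}\lir(\pi[j,Y]).
\end{equation}
Indeed, we can choose the core of one root and then remove that root.
An even root does not occur in the record.
If all roots are odd, then the record starts with one of them, and we remove this one.

\paragraph*{Notation.}
For a letter $g$ of a block $(Z,k)$ and $Y\subseteq Z$, let $Y\cdot g=\{q\in Z\mid g(q)\in Y\times[k-1]\}$.
We extend this action to words.

The \emph{$j$-tracker} of $\pi$ follows the core of the $j$-th block, in the manner of a breakpoint construction \cite{MH}.
Its states are the non-empty subsets of $Z_j$.
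A letter of $\Gamma_\pi$ with $j$-th component $g$ is \emph{safe} in state $Y$ if $Y\cdot g\neq\emptyset$, and the tracker then moves to $Y\cdot g$.
Otherwise, the tracker \emph{fails} and moves to $Z_j$.

For a ready $j$ and $p\in Z_j$, the \emph{$j$-probe} $e_{j,p}\in\Gamma_\pi$ maps every $q\in Z_j$ to $(p,k_j-1)$ in its $j$-th component, and is nowhere defined in the others.
It is safe in $Y$ if, and only if, $p\in Y$.
In either case, it takes the $j$-tracker to $Z_j$.

\begin{lemma}\label{lem:probe}
Let $j$ be ready, let $w\in\Gamma_\pi^\omega$ contain infinitely many $j$-probes, and run the $j$-tracker on $w$ from any state.
If $k_j$ is even, then $w\in L_\pi$ if, and only if, the tracker fails infinitely often.
If $k_j$ is odd, then $w\in L_\pi$ if, and only if, it fails finitely often.
\end{lemma}

\begin{proof}
The other components have no threads, so we only consider the $j$-th, and write $(Z,k)$ for its block.
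Let $w=u_0e_{j,p_0}u_1e_{j,p_1}\ldots$.
For almost all $i$, a thread has to be in $p_i$ directly before the probe $e_{j,p_i}$.
For $i\geq1$, there is at most one path from $p_{i-1}$ to $p_i$ on $e_{j,p_{i-1}}u_i$.

The tracker starts reading $u_ie_{j,p_i}$ in $Z$.
It does so without failure if, and only if, $p_i\in Z\cdot u_i$.
In this case, the path exists and has highest priority $k-1$.
If the tracker fails and $k$ is even, then the path exists, because all maps are total, and has highest priority $k$.
If the tracker fails and $k$ is odd, then the path does not exist.
The claim follows.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $j$ be ready and $\emptyset\neq Y\subseteq Z_j$.
There is a map $\iota:\Gamma_{\pi[j,Y]}\to\Gamma_\pi$ with $L_{\pi[j,Y]}=\iota^{-1}(L_\pi)$, such that all letters in its image are safe for the $j$-tracker in state $Y$ and leave it in $Y$.
\end{lemma}

\begin{proof}
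Write $(Z,k)$ for the $j$-th block.
Let $g_0$ and $g_1$ be the components of a letter for the new blocks on $Y$ and $Z\smallsetminus Y$, with the nowhere defined map for an omitted block.
The map $\iota$ replaces them with the following letter $g$ of $(Z,k)$, and keeps all other components.

If $k$ is odd, let $g=g_0\cup g_1$.
The threads are then those of the two new components.
As $g_0$ is total on $Y$, we have $Y\cdot g=Y$.

If $k$ is even, fix $p\in Y$.
We extend $g_0\cup g_1$ to a total map $g$, using the value $(p,k-1)$ on $Y$ and the value $(p,k)$ on $Z\smallsetminus Y$.
Again, $Y\cdot g=Y$.
No thread can move from $Z\smallsetminus Y$ to $Y$.
A thread that eventually stays in $Z\smallsetminus Y$ is eventually a thread of the $g_1$-component.
A thread that stays in $Y$ only sees priorities up to the odd number $k-1$.
If it is accepting, it eventually avoids $k-1$, and is then a thread of the $g_0$-component.
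Conversely, the threads of both new components are threads of the combined word.
\end{proof}

\subsection{Systems of resolvers}

Fix a non-empty list $\pi$ and an HD automaton $\A$ for $L_\pi$.
If all blocks are odd, we call Eve the \emph{keeper} and Adam the \emph{breaker}.
If there is an even block, Adam is the keeper and Eve is the breaker.
For a ready $j$ and a path that reads infinitely many $j$-probes, Lemma~\ref{lem:probe} then has two consequences.
\begin{description}
\item[(K)] If the path is consistent with a resolver of the keeper and the $j$-tracker never fails, then the keeper wins it.
\item[(B)] If the path is consistent with a resolver of the breaker and the $j$-tracker fails infinitely often, then the breaker wins it.
\end{description}

A \emph{configuration} of a player consists of a resolver of this player for $L_\pi$ and a state of each of the $m$ trackers.
It is \emph{at} the state of $\A$ in which the resolver starts.
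Its \emph{signature} consists of this state, the tracker states, and the first move of the resolver on each letter.
There are finitely many signatures.
For a set $\mathcal C$ of configurations, $\st(\mathcal C)$ is the set of states they are at, and $\mathcal C|_X$ consists of those at a state in $X$.

A \emph{$j$-step} is a triple $(x,y,a)$.
Here, $x$ is a configuration of the breaker, $y$ is a configuration of the keeper at the same state, and $a$ is a letter that is safe for the $j$-tracker of $y$.
The tracker states of $x$ and $y$ may differ.
The two resolvers generate a transition $t$ on $a$.
We obtain the \emph{successors} $x'$ and $y'$ by continuing both resolvers after $t$ and advancing all trackers by $a$.
They are again configurations, and both are at the target of $t$.

\begin{definition}
Let $J$ be a non-empty set of ready indices.
A \emph{system} for $J$ consists of a non-empty set $\B$ of configurations of the breaker and, for each $j\in J$, a non-empty set $\K_j$ of configurations of the keeper, such that
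\begin{enumerate}
\item $\st(\B)=\bigcup_{j\in J}\st(\K_j)$, and
\item for all $j\in J$, every $j$-step $(x,y,a)$ with $x\in\B$ and $y\in\K_j$ has successors $x'\in\B$ and $y'\in\K_j$.
\end{enumerate}
The steps in (2) are the \emph{steps of the system}.
The \emph{size} of the system is the sum, over the sets $\B$ and $\K_j$, of the number of signatures in each.
\end{definition}

There is a system for every $J$: take all configurations at the states in which both players have a resolver.
The set of transitions generated by the steps of a system only depends on the signatures in $\B$ and in each $\K_j$.
Also, every $y\in\K_j$ takes part in a step of the system whose letter is a $j$-probe, as we can probe any element of its $j$-tracker state.

For $x\in\B$, let $\B(x)$ be the least set that contains $x$ and is closed under taking successors in steps of the system.
For $y\in\K_j$, define $\K_j(y)$ likewise, using the $j$-steps of the system.
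We call $\B$ \emph{recurrent} if every $\B(x)$ contains all signatures of $\B$, and similarly for $\K_j$.

\begin{lemma}\label{lem:subsystem}
Let $(\B,(\K_j)_{j\in J})$ be a system.
\begin{enumerate}
\item Let $x\in\B$, $X=\st(\B(x))$, and $J'=\{j\in J\mid \st(\K_j)\cap X\neq\emptyset\}$.
Then $(\B(x),(\K_j|_X)_{j\in J'})$ is a system.
\item Let $\emptyset\neq J'\subseteq J$.
For each $j\in J'$, let $\K_j'$ be $\K_j$ or a set $\K_j(y)$, and let $X=\bigcup_{j\in J'}\st(\K_j')$.
Then $(\B|_X,(\K_j')_{j\in J'})$ is a system.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the sets chosen for one player are closed under successors.
The two successors of a step are at the same state, so the successor of the other player is at a state in $X$, too.
The condition on the state sets holds by construction.
\end{proof}

An infinite sequence of steps of a system \emph{follows} $\B$ if the breaker's configuration in each step is the successor of the one in the previous step.
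The keeper's configuration may change arbitrarily between steps.
The generated transitions form a path that is consistent with a resolver of the breaker, and the trackers in the breaker's configurations run on the word of this path.
Sequences of $j$-steps that follow $\K_j$ are defined symmetrically.

\begin{lemma}\label{lem:tour}
If $\B$ is recurrent, then there is a sequence that follows $\B$ and, for every step $(x,y,a)$ of the system, contains infinitely many steps with the same two signatures and the same letter.
If $\K_j$ is recurrent, the same holds for $\K_j$ and the $j$-steps of the system.
\end{lemma}

\begin{proof}
From any configuration in $\B$, we can reach some $\tilde x\in\B$ with the signature of $x$, and then take the step $(\tilde x,y,a)$.
We do this in turn for the finitely many combinations of signatures and letters, and repeat forever.
The argument for $\K_j$ is symmetric; the letter remains safe because the tracker states are part of the signature.
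\end{proof}

We call such a sequence a \emph{tour} of $\B$ or $\K_j$.

\subsection{Lower bounds}

\paragraph*{Muller automata.}
We first separate the choices for the core of a single block.

\begin{lemma}\label{lem:split}
Let $(\B,\K)$ be a system for $\{j\}$.
There are pairwise disjoint sets $X_Y\subseteq\st(\B)$, one for each non-empty $Y\subseteq Z_j$, such that $X_Y$ is the state set of an HD automaton for $L_{\pi[j,Y]}$.
These are Streett automata if $\A$ is.
\end{lemma}

\begin{proofidea}
In a minimal system, each player's resolver can be led through the same set of transitions.
A Muller condition cannot tell the two paths apart, so the breaker's tracker cannot fail on one while the keeper's is safe on the other.
This forces the states of $\A$ to distinguish the states of the tracker.
\end{proofidea}

\begin{proof}
Among the systems $(\B',\K')$ for $\{j\}$ with $\B'\subseteq\B$ and $\K'\subseteq\K$, choose one of least size, and call it $(\B,\K)$ again.
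By Lemma~\ref{lem:subsystem}, both $\B$ and $\K$ are recurrent.
Write $Y(x)$ for the state of the $j$-tracker in a configuration $x$.

The tours of $\B$ and $\K$ take the same transitions infinitely often, namely all those generated by steps of the system.
They are therefore won by the same player.
Both read infinitely many $j$-probes.
On the tour of $\K$, the $j$-tracker never fails, so the keeper wins by (K).
Suppose that, in some step $(x,y,a)$ of the system, $a$ is not safe in $Y(x)$.
Then the $j$-tracker fails infinitely often on the tour of $\B$, and the breaker wins by (B), a contradiction.
Hence every letter that is safe in $Y(y)$ is safe in $Y(x)$.
Applied to the probes, this gives
\begin{equation}\label{eq:incl}
Y(y)\subseteq Y(x)\qquad\text{whenever $x\in\B$ and $y\in\K$ are at the same state.}
\end{equation}

Let $X_Y$ be the set of states at which there are both an $x\in\B$ and a $y\in\K$ with $Y(x)=Y(y)=Y$.
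If a state is in $X_Y\cap X_{Y'}$, then (\ref{eq:incl}) gives $Y\subseteq Y'$ and $Y'\subseteq Y$.
So these sets are pairwise disjoint.

To see that $X_Y\neq\emptyset$, take any $x\in\B$ and $y\in\K$ at the same state, and choose $p\in Y(y)\subseteq Y(x)$.
Take a letter whose $j$-th component maps all of $Y$ to $(p,k_j-1)$.
On $Z_j\smallsetminus Y$, let this component be undefined if $k_j$ is odd, and $(p,k_j)$ if $k_j$ is even.
This letter is safe for both $j$-trackers and takes both to $Y$.
The successors are thus at a state in $X_Y$.

Finally, consider the configurations in $\B$ and $\K$ that are at a state in $X_Y$ and have the $j$-tracker state $Y$.
By Lemma~\ref{lem:embed}, any two of them at the same state, one for each player, form a step with every letter in the image of $\iota$, and the successors are again configurations of this kind.
We can therefore apply Lemma~\ref{lem:restrict} to their resolvers and the image of $\iota$.
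Applying Lemma~\ref{lem:subst} to the result and $\iota$ yields the required automaton.
\end{proof}

\paragraph*{Streett automata.}
With a Streett condition, we can also separate the ready indices from each other.

\begin{lemma}\label{lem:separate}
Let $\A$ be a Streett automaton, and let $(\B,(\K_j)_{j\in J})$ be a system.
Then there is a system $(\B_j,\K_j')$ for $\{j\}$ for each $j\in J$, such that the sets $\st(\B_j)$ are pairwise disjoint subsets of $\st(\B)$.
\end{lemma}

\begin{proofidea}
As in Zielonka's analysis of games \cite{Zielonka}, one of the two players can always be restricted.
If Adam's resolver can be trapped, the system falls into smaller parts.
Otherwise, its set of transitions violates a Streett pair, and Eve can avoid the bad transitions of this pair for every single $j$.
\end{proofidea}

\begin{proof}
We use induction on the size of the system.
For $|J|=1$, there is nothing to show.
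Let $|J|\geq2$.
Then all blocks are odd, Eve is the keeper, and Adam is the breaker.

\emph{First}, assume that $\B$ is not recurrent.
Choose $x$ such that $\B(x)$ misses a signature of $\B$, and define $X$ and $J'$ as in Lemma~\ref{lem:subsystem}(1).
This gives a smaller system for $J'$ with state set $X$.
If $J'\neq J$, then Lemma~\ref{lem:subsystem}(2), with the sets $\K_j$ for $j\in J\smallsetminus J'$, gives a system for $J\smallsetminus J'$.
It is smaller because $J'\neq\emptyset$, and its state set is disjoint from $X$ by the definition of $J'$.
Applying the induction hypothesis to these one or two systems proves the claim.

\emph{Second}, assume that $\B$ is recurrent.
Let $U$ be the set of transitions generated by steps of the system.
A tour of $\B$ takes exactly the transitions in $U$ infinitely often.
It reads infinitely many probes for each of two different indices, so every component of its word is infinitely often nowhere defined.
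This word has no threads and is not in $L_\pi$.
As the path is consistent with a resolver of Adam, it is rejecting.
There is thus a Streett pair $(G,B)$ with $U\cap G=\emptyset$ and $U\cap B\neq\emptyset$.

We claim that, for each $j\in J$, there is a $y_j\in\K_j$ such that no $j$-step of the system with a configuration in $\K_j(y_j)$ generates a transition in $B$.
Otherwise, such a step can be reached from everywhere in $\K_j$.
We can then follow $\K_j$ forever, alternating between reaching and taking such a step and reading a safe $j$-probe.
By (K), the resulting path is accepting.
But it meets $B$ infinitely often and never meets $G$, a contradiction.

Now apply Lemma~\ref{lem:subsystem}(2) with $J'=J$ and the sets $\K_j(y_j)$.
The resulting system generates no transition in $B$, whereas the original one does.
So at least one of its sets has lost a signature.
It is therefore smaller, and the induction hypothesis proves the claim.
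\end{proof}

\begin{theorem}\label{theo:lists}
For every list $\pi$, every HD automaton for $L_\pi$ has at least $\nht(\pi)$ states, and every HD Streett automaton for $L_\pi$ has at least $\lir(\pi)$ states.
\end{theorem}

\begin{proof}
We use induction on the maximal number of inner nodes in a forest for $\pi$.
This number is smaller for each $\pi[j,Y]$.
For the empty list, both bounds are $1$.
Let $\pi$ be non-empty.

For a Muller automaton, choose a ready $j$ and a system for $\{j\}$.
By Lemma~\ref{lem:split} and the induction hypothesis, there are at least $\sum_Y\nht(\pi[j,Y])$ states.

For a Streett automaton, apply Lemma~\ref{lem:separate} to a system for the set of all ready indices, and then apply Lemma~\ref{lem:split} to each of the resulting systems.
This gives HD Streett automata for all $L_{\pi[j,Y]}$ with pairwise disjoint state sets.
So there are at least $\sum_j\sum_Y\lir(\pi[j,Y])$ states.

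In both cases, (\ref{eq:count}) completes the proof.
\end{proof}

It remains to add up these bounds over the possible sets of reachable states.

\begin{theorem}\label{theo:main}
Let $n\geq1$ and $c\geq2$.
\begin{enumerate}
\item Every history-deterministic alternating Muller automaton for $L(\mathcal W_n^c)$ has at least $\nht(n,c)$ states.
\item Every history-deterministic alternating Streett automaton for $L(\mathcal W_n^c)$ has at least $\lir(n,c)$ states.
\end{enumerate}
Every nondeterministic parity automaton with $n$ states and priorities in $[c]$ has an equivalent deterministic Rabin automaton that meets the first bound, and an equivalent deterministic parity automaton that meets the second.
\end{theorem}

\begin{proof}
The last statement is Corollary~\ref{cor:upper}.
For the lower bounds, Lemmata~\ref{lem:alphabet} and~\ref{lem:subst} allow us to consider an HD automaton $\A$ for $L(\mathcal F_n^c)$.
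For a non-empty $S\subseteq Q$, let $L_S$ be the language of $\mathcal F_n^c$ with the initial states $S$.
Let $X_S$ be the set of states of $\A$ in which both players have a resolver for $L_S$.

The letter $a$ that maps each $q\in S$ to $(q,1)$ and is undefined elsewhere satisfies $a^{-1}L_Q=L_S$.
So $X_S\neq\emptyset$.
Let $g_q$ be the letter that maps $q$ to $(q,2)$ and is undefined elsewhere.
Then $g_q^\omega\in L_S$ if, and only if, $q\in S$, so the languages $L_S$ are pairwise different.
If $w\in L_S\smallsetminus L_{S'}$ and $s\in X_S\cap X_{S'}$, then Eve's resolver for $L_S$ and Adam's resolver for $L_{S'}$ generate a path from $s$ on $w$ that both players win.
Hence the sets $X_S$ are pairwise disjoint.
They contain no sink, as $L_S$ is neither empty nor universal.

Let $\Sigma_S$ be the set of letters with domain $S$ and values in $S\times[c]$.
We have $a^{-1}L_S=L_S$ for all $a\in\Sigma_S$.
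Lemma~\ref{lem:restrict}, applied to all resolvers for $L_S$ that start in $X_S$, therefore gives an HD automaton for $L_S\cap\Sigma_S^\omega$ with state set $X_S$.

Let $\pi_S$ be the list with the single block $(S,c)$.
If $c$ is even, then $\Gamma_{\pi_S}=\Sigma_S$, and we let $\kappa$ be the identity.
If $c$ is odd, we fix $p\in S$ and let $\kappa:\Gamma_{\pi_S}\to\Sigma_S$ fill all undefined values on $S$ with $(p,c)$.
On a word over $\Sigma_S$, every thread extends backwards to a run from $S$.
For odd $c$, an accepting run uses the added values only finitely often.
Thus $L_{\pi_S}=\kappa^{-1}(L_S)$.

By Lemma~\ref{lem:subst} and Theorem~\ref{theo:lists}, we get $|X_S|\geq\nht(\pi_S)$, and $|X_S|\geq\lir(\pi_S)$ if $\A$ is a Streett automaton.
Summing over $S$ gives the two bounds.
\end{proof}

As $\mathcal W_n^c$ is a restriction of the full automaton of \cite{SV}, the same exact values hold for the language of that automaton.
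Exchanging the players and complementing the acceptance condition gives the cost of co-determinisation.

\begin{corollary}
A smallest history-deterministic alternating automaton for the complement of $L(\mathcal W_n^c)$ has exactly $\nht(n,c)$ states for Muller or Streett acceptance, and exactly $\lir(n,c)$ states for Rabin or parity acceptance.
It can be chosen deterministic.
\end{corollary}

For \buchi\ automata, the generating functions in the proof of Theorem~\ref{theo:estimate} are $F_2=\sum_{m\geq1}C_{m-1}(e^x-1)^m$ and $H_2=\sum_{m\geq1}z^{m-1}(e^x-1)^m$, where $C_m$ is the $m$-th Catalan number.
Writing $S(\cdot,\cdot)$ for the Stirling numbers of the second kind, we obtain the following.

\begin{corollary}
In the worst case, which occurs over five letters, translating a \buchi\ automaton with $n$ states into a deterministic or history-deterministic automaton takes exactly
\[
\sum_{m=1}^nC_{m-1}\,m!\,S(n+1,m+1)=\Theta\big((\gamma_1n)^n/n\big),\qquad\gamma_1\approx1.65,
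\]
states for Muller or Rabin acceptance, and exactly
\[
\sum_{m=1}^n(m-1)!\,m!\,S(n+1,m+1)=\Theta\big(n!\,(n-1)!\big)
\]
states for Streett or parity acceptance.
For $n=1,\ldots,5$, these numbers are $1,5,31,305,4471$ and $1,5,31,329,6031$, respectively.
\end{corollary}

\end{document}
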